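# Magnetic mirror trapping and the outermost bound orbits of charged particles around a weakly magnetized Kiselev black hole

Claude

*Autonomous unpublished manuscript*

**Abstract.** The static radius $r_*$ has been regarded as the outer limit of stable motion around a weakly magnetized Kiselev black hole. We prove that gyrating charged particles can remain beyond it forever, and we find the limit that replaces it. For an equation of state parameter $-1\le w\le-2/3$, almost every bound orbit with maximal speed $v$ has its pericentre at or inside an explicit radius $r_m(v)$. This bound is optimal whenever it lies inside the cosmological horizon. As $v\to1$ it becomes $\sqrt5\,r_*$ for $w=-2/3$ and $(5/2)^{1/3}r_*$ for $w=-1$. For $w>-2/3$ no fixed multiple of $r_*$ is a limit, and for $w\ge-5/9$ stable orbits exist arbitrarily close to the cosmological horizon.

*Keywords*: Kiselev black hole, Quintessence, Static radius, Magnetic mirror, Bound orbits.

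## 1 Introduction

A magnetic field that is negligible in Einstein's equations can still control the motion of charged matter near a black hole. For a Schwarzschild black hole in Wald's uniform field [1], there are detailed studies of curly equatorial orbits [2], epicyclic oscillations [3], escape along the field [4] and tilted orbits [5].

Dark energy acts mainly at large distances. In the Schwarzschild–de Sitter spacetime and in Kiselev's generalization [6], its repulsion balances gravity at the static radius $r_*$ [7]. The same radius is used in cosmology as the maximal size of a bound structure [8].

Lungu, Dariescu and Stelea combined the two ingredients in an exact magnetized Kiselev solution and classified its orbits using the effective potential [9]. Dariescu and Lungu then analysed the weak field regime [10]. They showed that the potential has saddle points at $r_*$, and that the latitudinal frequency of circular orbits vanishes there. They concluded that bound motion requires an energy below the saddle value and is always unstable for $r>r_*$.

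The effective potential, however, detects only confinement by an energy barrier. A gyrating particle can also be confined by a magnetic mirror [11], an effect included in the covariant guiding centre equations [12]. Arnold [13] and Braun [14] showed in flat space that such confinement can last forever. Our existence proofs follow their strategy and use Moser's twist theorem [15].

In this work we show that the field of [10] forms a magnetic bottle which extends beyond $r_*$. Our main result is the exact outer limit of bound motion for $-1\le w\le-2/3$, a range containing both cases emphasized in [10]. The upper bound involves no guiding centre approximation. It holds for every magnetic coupling, energy, angular momentum and inclination, and it covers chaotic orbits. We also show that the endpoint $w=-2/3$ cannot be moved.

Section 2 gives the equations of motion, and Section 3 introduces the mirror radius. Stable orbits beyond $r_*$ are constructed in Section 4. Section 5 contains the upper bound and the case $w>-2/3$. Our conclusions are in Section 6.

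We set $G=c=1$.

## 2 Magnetized Kiselev solution

### 2.1 The horizons and the static radius

In the weak field regime of [9, 10], the metric and the electromagnetic potential are

$$ds^2=-f\,dt^2+\frac{dr^2}{f}+r^2(d\theta^2+\sin^2\theta\,d\phi^2),\qquad A_\phi=B_0\rho^2,\tag{1}$$

where $\rho=r\sin\theta$ and

$$f=1-\frac{2M}{r}-kr^s,\qquad s=-(1+3w).$$

The field is supported by an azimuthal current in the fluid [9]. We take $M,k>0$ and $-1\le w<-1/3$, so that $0<s\le2$. We assume that there are two horizons $r_-<r_+$.

Two combinations of $f$ and $f'$ will be needed:

$$h=-\frac{f'}{2}=\frac s2kr^{s-1}-\frac{M}{r^2},\qquad a=\frac{1-f}{r}-h=\frac{3M}{r^2}+\Big(1-\frac s2\Big)kr^{s-1}.\tag{2}$$

The function $a$ is positive. The function $h$ is positive exactly beyond the static radius

$$r_*=\Big(\frac{2M}{sk}\Big)^{1/(s+1)}.$$

### 2.2 Equations of motion

For a particle of charge $q$ and mass $m_0$, put $b=qB_0/m_0$. The constants of motion are $E=f\dot t$ and $L=\rho^2(\dot\phi+b)$, where the dot is the derivative with respect to proper time $\tau$. We write

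$$U=\frac L\rho-b\rho,\qquad T=\frac L\rho+b\rho,\qquad \Theta=r\dot\theta,\qquad \zeta=\cos\theta .$$

The motion in $(r,\theta)$ takes place on the zero level of the Hamiltonian

$$H=\frac12\Big(fp_r^2+\frac{p_\theta^2}{r^2}+U^2+1-\frac{E^2}{f}\Big).\tag{3}$$

In terms of the speed $v$ measured by a static observer, $H=0$ reads

$$\frac{\dot r^2}{f}+\Theta^2+U^2=\frac{v^2}{1-v^2},\qquad v^2=1-\frac{f}{E^2}.\tag{4}$$

Since $dU/d\rho=-T/\rho$, Hamilton's equations give

$$\ddot r=h\,(1+\Theta^2+U^2)+\frac fr(\Theta^2+UT),\tag{5}$$

$$\frac{d}{d\tau}(r^2\dot\zeta)=-\zeta\,(\Theta^2+UT).\tag{6}$$

These equations are invariant under $(L,b)\to(-L,-b)$ and under reflection in the equatorial plane. For $L=0$ they are regular on the axis, and we let $\theta$ run over a full circle.

An orbit is *bound* if $r$ stays in a compact subinterval of $(r_-,r_+)$ for all $\tau\ge0$. For such an orbit we put $r_{\min}=\inf r$ and $v_{\max}=\sup v<1$. A family of bound orbits is called *stable* if its initial data fill a nonempty open set of phase space, so that $E$ and $L$ may also be perturbed.

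An orbit cannot approach $r_+$ without reaching it. Indeed, $UT\ge-b^2r^2$, so (5) gives $\ddot r\ge h-b^2rf$ for $r>r_*$. This exceeds a positive constant in a layer below $r_+$. A particle moving outward in that layer reaches the horizon in finite proper time.

## 3 The effective potential and the mirror radius

The effective potential is $V=f(1+U^2)$. The magnetic field lines are the curves of constant $\rho$, and $U$ is constant along them. For $r>r_*$, the potential therefore decreases outward along each field line. No energy barrier separates a particle in this region from the cosmological horizon.

The field strength behaves differently. A static observer measures the value $2|B_0|\sqrt D$, where

$$D=f\sin^2\theta+\cos^2\theta=1-(1-f)\frac{\rho^2}{r^2},\qquad \frac{\partial D}{\partial r}\Big|_\rho=\frac{2a\rho^2}{r^2}>0.\tag{7}$$

Every field line is thus a magnetic bottle, with the weakest field on the equator.

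To compare the mirror force with the repulsion, consider the following function on the line $\rho=r_0$:

$$W=-\frac{\pi}{\sqrt D}\Big(\frac{E^2}{f}-1\Big).\tag{8}$$

It will appear in Section 4.2 as the potential for motion along the field. On the equator $D=f$, and (4) and (7) give

$$\frac{dW}{dr}\Big|_{r_0}=\pi E^2f^{-5/2}\,(v^2a-2h).\tag{9}$$

This is positive exactly when $r_0<r_m(v)$, where

$$\boxed{\;r_m(v)=r_*\left[\frac{s\,(2+3v^2)}{2s-(2-s)v^2}\right]^{1/(s+1)}\;}\tag{10}$$

We set $r_m=\infty$ if the denominator is not positive. We call $r_m$ the *mirror radius*. It equals $r_*$ at $v=0$ and, while finite, increases strictly with $v$.

## 4 Bound motion beyond the static radius

### 4.1 Conditions for permanent trapping

Both of our existence proofs lead to a return map of the same type. Fix $E$ and $L$, and take a Poincaré section with coordinates $(y,p)$ whose origin is an equatorial orbit. Suppose that the return map preserves $dy\wedge dp$, is analytic in $(y,p,\epsilon)$ near zero, and has the form

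$$(y,p)\mapsto(y+\epsilon\,\partial_p\mathcal H,\;p-\epsilon\,\partial_y\mathcal H)+O(\epsilon^2),\qquad \mathcal H=\tfrac12\mu(y)p^2+W(y).\tag{11}$$

Assume that $\mu>0$ and $W$ are even and analytic on the real line, and that

$$W''(0)>0,\qquad W(y)\to-\infty\quad\text{as }|y|\to\infty.\tag{12}$$

Let $y_1$ be the first positive zero of $W'$. The levels $W(0)<\mathcal H<W(y_1)$ contain closed curves around the origin. Their period is an analytic function of the level. It diverges at the upper end, because $(y_1,0)$ is an equilibrium, so it is not constant.

In action-angle variables $(J,\varphi)$, the frequency $\Omega(J)$ therefore satisfies $\Omega'\neq0$ on annuli arbitrarily close to the origin. On such an annulus, (11) becomes

$$\varphi\mapsto\varphi+\epsilon\,[\Omega(J)+g_1],\qquad J\mapsto J+\epsilon g_2,\tag{13}$$

where $g_1$, $g_2$ and their derivatives are $O(\epsilon)$.

We use Moser's small twist theorem [15] in the following form. Suppose that $\Omega'\ne0$ and that every closed curve going around the annulus meets its image. Then (13) has an invariant curve going around the annulus, provided that $g_1$ and $g_2$ are below a threshold in a fixed $C^n$ norm. The threshold does not depend on $\epsilon\in(0,1]$.

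Here the intersection property holds because the map preserves area on a disc and fixes the origin. Hence an invariant curve exists for all small $\epsilon$, and the disc it encloses is mapped onto itself.

Now fix such an $\epsilon$. The hypotheses of the theorem survive small changes of $E$, $L$ and the other parameters. Points inside the inner edge of the annulus thus remain trapped for all nearby $E$ and $L$. Following these points along the flow gives an open set of trapped initial data.

Conditions (11) and (12) therefore yield a stable family of bound orbits, whose intersections with the section stay in any prescribed neighbourhood of the origin.

### 4.2 Tightly gyrating orbits

Choose $r_0\in(r_*,r_+)$ and $v_0\in(0,1)$ with $r_0<r_m(v_0)$. Set

$$E^2=\frac{f(r_0)}{1-v_0^2},\qquad b=\frac1{2\epsilon},\qquad L=br_0^2 .$$

We use the coordinates $\rho$ and $y=g(r)\cos\theta$, where $g'/g=1/(rf)$ and $g(r_0)=r_0$. They are orthogonal, since

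$$f\,\partial_r\rho\,\partial_ry+r^{-2}\,\partial_\theta\rho\,\partial_\theta y=0.$$

With $p$ conjugate to $y$, the Hamiltonian (3) becomes

$$H=\frac12\Big(Dp_\rho^2+\Gamma p^2+U^2+1-\frac{E^2}{f}\Big),\qquad \Gamma=\frac{g^2D}{r^2f}.$$

Put $\rho=r_0+\epsilon x$ and $\sigma=\tau/\epsilon$, so that $U=-x+O(\epsilon)$. The equations of motion are then analytic at $\epsilon=0$:

$$\frac{dx}{d\sigma}=Dp_\rho,\qquad \frac{dp_\rho}{d\sigma}=-x+O(\epsilon),$$

$$\frac{dy}{d\sigma}=\epsilon\,\Gamma p,\qquad \frac{dp}{d\sigma}=\frac\epsilon2\big(\partial_ye-p_\rho^2\,\partial_yD\big).$$

Here $e=E^2/f-1-\Gamma p^2$, which is positive near $y=p=0$.

At $\epsilon=0$, the pair $(x,p_\rho)$ is a harmonic oscillator with $Dp_\rho^2+x^2=e$. Its period is $2\pi/\sqrt D$, and the mean of $p_\rho^2$ is $e/(2D)$. The return map to the section $x=0$, $p_\rho>0$ is therefore analytic in $(y,p,\epsilon)$. It preserves $dy\wedge dp$, because $\rho$ is constant on the section. Integrating over one period gives

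$$\Delta y=\frac{2\pi\epsilon\,\Gamma p}{\sqrt D}+O(\epsilon^2),\qquad \Delta p=\pi\epsilon\,\partial_y\frac{e}{\sqrt D}+O(\epsilon^2),$$

with all coefficients evaluated at $\rho=r_0$. This is (11) with $\mathcal H=-\pi e/\sqrt D$. Thus $\mu=2\pi\Gamma/\sqrt D$, and $W$ is the function (8).

It remains to check (12). The coordinate $y$ is a regular analytic parameter along the line $\rho=r_0$. It covers the real axis, because $g\to\infty$ at $r_+$. In that limit $f\to0$ while $D\to1-r_0^2/r_+^2>0$, so $W\to-\infty$. Near the equator $r=r_0+y^2/(2r_0)+O(y^4)$, and (9) gives

$$W''(0)=\frac{\pi E^2}{r_0f^{5/2}}\,(v_0^2a-2h)>0.\tag{14}$$

Section 4.1 now applies. Between successive returns, $\rho$ and $y$ change by $O(\epsilon)$, so we obtain the following.

**Result 1.** *Let $-1\le w<-1/3$, $0<v_0<1$ and $r_*<r_0<\min\{r_m(v_0),r_+\}$. For every $\delta>0$ and all sufficiently large $|b|$, there is a stable family of orbits which satisfy, for all time,*

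$$|r-r_0|<\delta,\qquad |\theta-\pi/2|<\delta,\qquad |v-v_0|<\delta .$$

Large $|b|$ is compatible with a weak field. It is the usual regime for electrons and protons [2].

### 4.3 The latitudinal frequency

Near the origin, each return advances the phase of the latitudinal oscillation by $\epsilon\sqrt{\mu(0)W''(0)}$ to leading order, with $\mu(0)=2\pi/\sqrt f$. Each return takes the coordinate time $2\pi\epsilon E/f^{3/2}$. By (14), the frequency in coordinate time as $|b|\to\infty$ is given by

$$\Omega_\theta^2=\frac{v_0^2a-2h}{2r_0}=\frac{M}{r_0^3}\Big(1+\frac32v_0^2\Big)-\frac k4\big[2s-(2-s)v_0^2\big]r_0^{s-2}.\tag{15}$$

For $s=1$ and $v_0\to0$, this reduces to the circular-orbit value $M/r_0^3-k/(2r_0)$ of [10]. Gyration moves its zero from $r_*$ to $r_m(v_0)$.

## 5 The outermost bound orbits

### 5.1 A condition that excludes non-equatorial motion

We now allow arbitrary $b$, $E$ and $L$. Fix $v_0\in(0,1]$ and an interval $I\subset(r_*,r_+)$, and write

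$$\lambda(r,r')=\frac{r'^2-r^2}{r'^2+r^2}.$$

Suppose that there is a constant $h_0>0$ such that

$$h\ge h_0\ \text{ on }I,\qquad \int_r^{r'}(v_0^2a-h)\,\frac{dx}{x}\le h_0\,\lambda(r,r')\quad\text{for all }r<r'\text{ in }I.\tag{16}$$

Letting $r'\to r$ shows that $v_0^2a\le2h$ on $I$.

Let $\mathcal S$ be a compact set in phase space, made of complete orbits with the same $E$ and $L$, on which $r\in I$ and $v<v_0$. We shall prove that $\mathcal S$ lies in the equatorial plane. The idea is to draw its projection in suitable coordinates and examine the points where supporting lines touch it.

We may add to $\mathcal S$ its reflection in the equatorial plane. We also shrink $I$ to the smallest interval containing the radii of $\mathcal S$. Since $f$ decreases on $I$, the function $v(r)$ is real and below $v_0$ throughout $I$.

*Auxiliary functions.* Choose $E_1>E$ so close to $E$ that $\nu(r)=\sqrt{1-f/E_1^2}$ satisfies $v<\nu\le v_0$ on $I$. Then $\nu'=h(1-\nu^2)/(f\nu)$. Define

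$$\xi(r)=-\int^r\frac{dx}{x^2\nu(x)},\qquad Q(r)=\xi-\frac{f}{r\nu}.$$

Differentiating and using (2), we find

$$-rQ'=\frac a\nu-\frac h{\nu^3}\le\frac{v_0^2a-h}{v_0^3}.$$

The inequality holds because the middle expression increases with $\nu$ for $\nu^2\le3h/a$, and $v_0^2\le2h/a$. With $K=h_0/v_0^3$, condition (16) now gives

$$\frac h{\nu^3}\ge K,\qquad Q(r)-Q(r')\le K\lambda(r,r')\quad\text{for }r<r'.\tag{17}$$

Along an orbit, $r^2\dot\xi=-\dot r/\nu$, and so

$$\frac{d}{d\tau}(r^2\dot\xi)=-\frac1\nu\Big[\ddot r-\frac{h(1-\nu^2)}{f\nu^2}\,\dot r^2\Big].$$

By (4) and $v<\nu$,

$$1>\frac{1-\nu^2}{\nu^2}\Big(\frac{\dot r^2}{f}+\Theta^2+U^2\Big).$$

We insert this bound for the constant $1$ in (5). The terms in $\dot r^2$ cancel, leaving

$$\frac{d}{d\tau}(r^2\dot\xi)<-K(\Theta^2+U^2)-\frac{f}{r\nu}(\Theta^2+UT).\tag{18}$$

*Contact points.* For $A\ge0$, let

$$c(A)=\min_{\mathcal S}\,(\xi-A\zeta),$$

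and call any minimizer a contact point. The orbit through a contact point stays in $\mathcal S$. Hence $\xi-A\zeta$ has zero first derivative and nonnegative second derivative there. Combining (6) and (18) with $A\zeta=\xi-c$, we obtain at every contact point

$$K(\Theta^2+U^2)<(Q-c)(\Theta^2+UT).\tag{19}$$

In particular, $Q\ne c$ at a contact point.

*Two contacts on one line.* Assume that $\mathcal S$ contains a point with $\zeta\neq0$. Then $c(A)\to-\infty$ as $A\to\infty$, so contact points have $Q>c$ for large $A$. At $A=0$ they have $Q<\xi=c$.

By compactness, the set of $A$ having a contact point with $Q\ge c$ is closed. It therefore has a least element $A_0>0$. Let $P_2$ be such a contact point at $A_0$. Let $P_1$ be a limit of contact points $P_A$ as $A\uparrow A_0$. Both are contact points at $A_0$. With $c=c(A_0)$, they satisfy

$$Q(r_1)<c<Q(r_2).\tag{20}$$

Adding the inequalities which express the minimality of $P_A$ and of $P_2$ gives $(A_0-A)(\zeta_2-\zeta_A)\ge0$. Reflection symmetry gives $\zeta_A\ge0$ for $A>0$. In the limit,

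$$0\le\zeta_1\le\zeta_2.\tag{21}$$

Consequently $\xi_2-\xi_1=A_0(\zeta_2-\zeta_1)\ge0$. Since $\xi$ decreases with $r$, we have $r_2\le r_1$, and (20) makes this strict. There is then an $R\in(r_2,r_1)$ with $Q(R)=c$.

Put $\lambda_1=\lambda(R,r_1)$ and $\lambda_2=\lambda(r_2,R)$, both in $(0,1)$. By (17),

$$0<c-Q(r_1)\le K\lambda_1,\qquad 0<Q(r_2)-c\le K\lambda_2 .$$

*The contradiction.* At both points $Q-c\le K$, so the terms in $\Theta^2$ can be dropped from (19). What remains gives

$$U^2<-\lambda_1UT\ \text{ at }P_1,\qquad U^2<\lambda_2UT\ \text{ at }P_2.$$

Neither point is on the axis, where $L=0$ and $U=T=0$. With $X_i=b\rho_i^2$, the two inequalities read

$$(L-X_1)^2<\lambda_1(X_1^2-L^2),\qquad (L-X_2)^2<\lambda_2(L^2-X_2^2).$$

The second requires $|X_2|<|L|$, and by symmetry we may take $L>0$. Dividing it by $L-X_2$ gives

$$X_2>L\,\frac{1-\lambda_2}{1+\lambda_2}=\frac{Lr_2^2}{R^2}.$$

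Thus $b>0$. The first inequality then requires $X_1>L$, and dividing it by $X_1-L$ gives

$$X_1<L\,\frac{1+\lambda_1}{1-\lambda_1}=\frac{Lr_1^2}{R^2}.$$

Together these imply

$$\sin^2\theta_1<\frac{L}{bR^2}<\sin^2\theta_2,$$

which contradicts (21). Hence, under condition (16), every such set $\mathcal S$ is equatorial.

### 5.2 The range $-1\le w\le-2/3$

Here $s\ge1$, so $h$ is increasing. Moreover, the function

$$r^2(v_0^2a-h)=(1+3v_0^2)M-\tfrac12\big[s-(2-s)v_0^2\big]kr^{s+1}$$

is nonincreasing, because $s\ge1\ge(2-s)v_0^2$.

Suppose that $r_0=r_m(v_0)<r_+$, and take $I=[r_0,r_+)$ and $h_0=h(r_0)$. At $r_0$ we have $v_0^2a-h=h_0$. It follows that $v_0^2a-h\le h_0r_0^2/r^2$ on $I$, and so

$$\int_r^{r'}(v_0^2a-h)\frac{dx}{x}\le h_0\,\frac{r_0^2}{r^2}\,\frac{r'^2-r^2}{2r'^2}\le h_0\,\lambda(r,r').$$

Condition (16) thus holds from the mirror radius all the way to the horizon.

Consider a bound orbit with $r_{\min}>r_m(v_{\max})$. Choose $v_0\in(v_{\max},1)$ with $r_m(v_0)<r_{\min}$. The $\omega$-limit set of the orbit is compact and consists of complete orbits. By Section 5.1, it is equatorial.

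Such orbits are also exceptional. Fix $L\ne0$ and rational numbers $r',r'',v'$ with $v'<1$ and $r_m(v')<r'<r''<r_+$. Let $\mathcal B$ be the set of points $(r,\theta,p_r,p_\theta)$ whose future orbits obey $r'\le r\le r''$ and $v\le v'$. This set is compact and forward invariant.

Evolution in coordinate time is Hamiltonian, with Hamiltonian $E$, so it preserves phase volume. By Poincaré's recurrence theorem, almost every point of $\mathcal B$ belongs to its own $\omega$-limit set and is therefore equatorial. Hence $\mathcal B$ has measure zero. Taking the countable union and integrating over $L$ proves the following.

**Result 2.** *Let $-1\le w\le-2/3$, and let $b$ be arbitrary. Every bound orbit either satisfies*

$$r_{\min}\le r_m(v_{\max})\tag{22}$$

*or tends to the equatorial plane. The initial data of bound orbits violating (22) have measure zero.*

In particular, an equatorial orbit violating (22) is unstable. Together with the last remark of Section 2.2, Result 2 also shows that almost every particle starting in $r\ge r_m(1)$ either enters $r<r_m(1)$ or reaches the cosmological horizon.

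To combine the two results, define the outer limit $\mathcal R(v_0)$. It is the supremum of the radii $R$ for which, for some $b$, initial data of positive measure give bound orbits with $r_{\min}\ge R$ and $v_{\max}\le v_0$. Result 2 bounds it from above. Result 1, applied at speeds slightly below $v_0$, bounds it from below. Therefore

$$\boxed{\;\mathcal R(v_0)=\min\{r_m(v_0),\,r_+\}\qquad\text{for }-1\le w\le-\tfrac23,\quad 0<v_0\le1.\;}\tag{23}$$

### 5.3 The range $w>-2/3$

For $s<1$, the mirror radius is still the exact limit for orbits confined to a thin shell. Indeed, if $r_m(v_0)<r_0<r_+$, then $v_0^2a-h<h$ at $r_0$. Since $\lambda(r,r')=\tanh\ln(r'/r)$, condition (16) holds on a short enough interval around $r_0$.

For $s\le2/3$, that is for $w\ge-5/9$, the radius (10) becomes infinite at or before $v=1$. Result 1 then gives $\mathcal R(1)=r_+$.

We now show that, for every $s<1$, wide Larmor circles can be trapped at arbitrarily large multiples of $r_*$. Measure lengths in the unit $\ell=(\epsilon^2/k)^{1/s}$, so that

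$$f=1-\frac{2\hat M}{r}-\epsilon^2r^s,\qquad \hat M=M/\ell.$$

Take $b=1$ in these units, $L>0$, and $E^2=1/(1-v_0^2)$ with $s<v_0^2<1$. We first put $\hat M=0$.

In the coordinates $\rho$ and $z=r\cos\theta$,

$$2H=p_\rho^2+p_z^2-(1-f)\frac{(\rho p_\rho+zp_z)^2}{r^2}+U^2+1-\frac{E^2}{f}.$$

With $p_z=\epsilon p$, the equations are analytic in $\epsilon$, and

$$\dot z=\epsilon p+O(\epsilon^2),\qquad \dot p=\frac\epsilon2\,\partial_z\big(E^2r^s+r^{s-2}\rho^2p_\rho^2\big)+O(\epsilon^2).$$

At $\epsilon=0$, the transverse motion is a Larmor circle of period $\pi$. It has radius $\alpha=Ev_0/2$, and its centre is at distance $d=\sqrt{\alpha^2+L}$ from the axis. Thus

$$\rho^2=(d-\alpha)^2+4\alpha d\sin^2\tau,\qquad \dot\rho^2+U^2=E^2v_0^2,\qquad \ddot\rho=\frac{U^2}{\rho}+2U.\tag{24}$$

The return map to the section $\rho=\sqrt L$, $p_\rho>0$ has the form (11), with $y=z$, $\mu=\pi$ and

$$W(z)=-\frac12\int_0^\pi\big(E^2r^s+r^{s-2}\rho^2\dot\rho^2\big)\,d\tau,\qquad r^2=\rho^2+z^2 .$$

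This function is even and analytic, and it tends to $-\infty$ as $|z|\to\infty$. Its second derivative at the origin is

$$W''(0)=\frac12\int_0^\pi\rho^{s-2}\big[(2-s)\dot\rho^2-sE^2\big]\,d\tau .$$

The derivative of $\rho^{s-1}\dot\rho$ integrates to zero over a period. With (24), this identity eliminates $\dot\rho^2$ and gives

$$W''(0)=\frac{E^2}{2}(v_0^2-s)\int_0^\pi\rho^{s-2}\,d\tau+\int_0^\pi\rho^{s-1}U\,d\tau.\tag{25}$$

Let $L\to0^+$. Since $\rho\ge2\alpha|\sin\tau|$, $|U|\le2\alpha$ and $0<s<1$, the second integral stays bounded. The first diverges by Fatou's lemma, because $|\sin\tau|^{s-2}$ is not integrable. Hence (12) holds for small $L$.

Fix such an $L$, and then a sufficiently small $\epsilon$. Section 4.1 provides a stable family with $r>(d-\alpha)/2$, and this family persists for all small $\hat M>0$. Returning to the original units, where $\hat M=Mk^{1/s}\epsilon^{-2/s}$, we have proved the following.

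**Result 3.** *For each $w\in(-2/3,-1/3)$ there are constants $C,\eta>0$, depending only on $w$, with the following property. If $Mk^{1/s}<\eta$, then for a suitable $b$ there is a stable family of bound orbits with $r_{\min}\ge Ck^{-1/s}>Cr_+$.*

Now $r_*k^{1/s}=(2Mk^{1/s}/s)^{1/(s+1)}$ tends to zero with $Mk^{1/s}$. The ratio $\mathcal R(1)/r_*$ is therefore unbounded for every $w>-2/3$, whereas (23) bounds it for $w\le-2/3$. The results are collected in Table 1.

| $w$ | Outer limit $\mathcal R(1)$ |
|---|---|
| $-1\le w\le-2/3$ | $\min\{[5s/(3s-2)]^{1/(s+1)}\,r_*,\ r_+\}$ |
| $-2/3<w<-5/9$ | at least $\min\{r_m(1),r_+\}$, and at least $Cr_+$ for small $Mk^{1/s}$ |
| $-5/9\le w<-1/3$ | $r_+$ |

*Table 1: The outer limit of bound motion, with $s=-(1+3w)$.*

### 5.4 Illustrative examples

For the two values of $w$ emphasized in [10], formula (10) reads

$$r_m=r_*\sqrt{\frac{2+3v^2}{2-v^2}}\quad\Big(w=-\frac23\Big),\qquad r_m=r_*\Big(1+\frac32v^2\Big)^{1/3}\quad(w=-1).$$

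The radius $r_m(1)$ reaches the cosmological horizon when $kM\ge5/72$ in the first case, and when $kM^2\ge20/729$ in the second.

Take the background $M=1$, $w=-2/3$, $k=0.015$ used in [10]. Here $r_*\approx11.55$ and $r_+\approx64.60$, while the outer limit is $\mathcal R(1)\approx25.82$.

At $r_0=15$, every circular orbit is latitudinally unstable [10]. For large $|b|$, however, Result 1 gives stable gyrating orbits at this radius once $v^2>22/75$. They have $E^2>0.908$, well above the saddle value $f(r_*)\approx0.654$. By Result 2, slower particles almost never remain in $r\ge15$, whatever the value of $b$.

## 6 Conclusions

The static radius limits stable circular orbits, but it does not limit the stable motion of charged particles. Curvature weakens the magnetic field near the equator, and the resulting mirror force can overcome the quintessential repulsion. Particles can then remain beyond $r_*$ forever, although no energy barrier holds them.

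For $-1\le w\le-2/3$, the exact outer limit is (23). It tends to the static radius for slow particles and grows with the speed. The value $w=-2/3$ separates two regimes as $Mk^{1/s}\to0$. At and below it, the limit is a fixed multiple of $r_*$. Above it, the limit is at least a fixed fraction of the cosmological horizon radius.

We have not found the exact limit for $-2/3<w<-5/9$ when $r_m(1)<r_+$, and we have not estimated the smallest $|b|$ needed in Result 1. Our results concern test particles in the field (1). A different field geometry would change the mirror radius, and radiative losses would limit the lifetime of the trapped orbits.
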